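# Stability of the Membrane and Four-Brane and the Large N Limit of Their Gauge Theories in the M(atrix) Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the infinite membrane and four-brane of the classical bosonic M(atrix) theory are asymptotically stable under small, localized, analytic fluctuations, with a smallness threshold independent of $N$. The fluctuations exist for all time, decay, and scatter to free Maxwell and scalar fields on the dual spacetime. As a consequence, for fluctuations of any fixed size, the free U(1) gauge theory approximates the M(atrix) dynamics uniformly for all times as $N\to\infty$. The error is of order $N^{-1/2}$ for the membrane and $N^{-1/4}$ for the four-brane, and these rates are sharp.

---

The M(atrix) theory [1] contains infinite flat branes as operator solutions, and the fluctuations around them form a gauge theory [2]. Toroidal compactification also produces a gauge theory, which lives on the dual torus [3]. Ryang [4] connected the two constructions by extracting dual coordinates from the membrane and four-brane solutions. This gave three- and five-dimensional U(1) actions whose interaction is suppressed by a power of $N$. The exact expanded action was later identified with noncommutative Yang–Mills theory [5].

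These results concern actions. They do not show that a solution stays near the brane, or that the small interaction remains negligible over long times. The question is delicate for the membrane, because its waves decay only as $t^{-1/2}$ and the interaction is quadratic. Global existence and scattering are known for some scalar equations on noncommutative space [6, 7], and flat commutative branes are known to be stable [8]. We know of no decay or scattering theorem for the matrix branes. We will prove one, uniformly in $N$, and use it to justify the large $N$ limit of [4] for a single brane at all times.

Our starting point is the bosonic Lagrangian

$$L=\mathrm{Tr}\Big(\frac1{2R}(D_{t_0}Y^i)^2+\frac{R}{4\alpha'^3}[Y^i,Y^j]^2\Big),\qquad i,j=1,\dots,9. \tag{1}$$

Let $p=2,4,6$ or $8$ be the dimension of the brane, and put $h=N^{-2/p}\in(0,1]$. With $p/2$ canonical pairs $[\hat q_k,\hat p_k]=2\pi ih$, the background is

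$$U_{2k-1}=-h^{-1/2}R_{2k-1}\hat p_k,\qquad U_{2k}=h^{-1/2}R_{2k}\hat q_k,\qquad U_i=0\quad(i>p). \tag{2}$$

Finite matrices cannot satisfy these commutation relations. We realize them on $L^2(\mathbb R^{p/2})$, so that $N$ enters only through $h$. The rescaled dual coordinates of [4] are $x_{2k-1}=\hat R_{2k-1}\hat q_k$ and $x_{2k}=\hat R_{2k}\hat p_k$, with $\hat R_r=\alpha'/R_r$. They obey $[x_r,x_s]=ih\Theta_{rs}$, where $\Theta_{2k-1,2k}=2\pi\hat R_{2k-1}\hat R_{2k}$.

Weyl ordering identifies Hermitian Hilbert–Schmidt operators with real functions in $L^2(\mathbb R^p)$. The operator product becomes the case $\kappa=h/2$ of

$$(f\circ_\kappa g)(x)=\int f(x-\kappa\Theta\eta)\,\hat g(\eta)\,e^{ix\eta}\frac{d\eta}{(2\pi)^p}=(g\circ_{-\kappa}f)(x). \tag{3}$$

We write $f\circ g$ for any $|\kappa|\le 1/2$, and define $Q_{\mu\nu}(f,g)=\partial_\mu f\circ\partial_\nu g-\partial_\nu f\circ\partial_\mu g$. Comparing Fourier multipliers shows that the bracket $\{f,g\}=[f,g]/ih$ satisfies

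$$\{f,g\}=\frac12\Theta_{rs}\int_{-1/2}^{1/2}Q_{rs}(f,g)\,dv=\partial_sP_s(f,g),\qquad P_s(f,g)=\Theta_{rs}\int_{-1/2}^{1/2}\partial_rf\circ g\,dv, \tag{4}$$

with $\kappa=hv$. Our indices are $r,s=1,\dots,p$, $\ \mu,\nu=0,\dots,p$ and $a,b=0,\dots,9$, and $\partial_a=0$ for $a>p$.

Set $Y^i=U_i+2\pi\alpha'A_i$ and $u=\sqrt h\,A$. Then $[Y^i,f]=2\pi i\alpha'\sqrt h\,(\partial_if+\{u_i,f\})$. With the time $t=2\pi R\sqrt{h/\alpha'}\,t_0$ and a correspondingly rescaled temporal component $u_0$, the equations of (1) are exactly

$$D^aF_{ab}=0,\qquad D_a=\partial_a+\{u_a,\cdot\},\qquad F_{ab}=\partial_au_b-\partial_bu_a+\{u_a,u_b\}, \tag{5}$$

in signature $(-,+,\dots,+)$.

To describe the initial data, let $Z$ denote any of the $\partial_r$ and, for the membrane only, also the rotation $\Omega=x_1\partial_2-x_2\partial_1$. We write $Z^I$ for a product of $|I|$ such fields, $\|\cdot\|$ for the $L^2$ norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. With an integer $K$ depending only on $p$, fixed below, put

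$$\|f\|_{(\rho)}=\sum_{k\ge0}\frac{\rho^k}{k!}\max_{|I|\le k}\|\langle x\rangle^KZ^If\|. \tag{6}$$

This is finite for small $\rho$ when $f$ is a polynomial times a Gaussian, and so for every finite matrix in the oscillator basis. At $t=0$ we prescribe real data $u_0=0$, $u_i=\phi_i$, $\partial_tu_i=e_i$, subject to the Gauss law

$$\partial_re_r+\{\phi_i,e_i\}=0. \tag{7}$$

**Theorem.** *For each $\rho>0$ there is $\epsilon_0>0$, independent of $h$, with the following property. If (7) holds and $\epsilon=\sum_i(\|\phi_i\|_{(\rho)}+\|e_i\|_{(\rho)})\le\epsilon_0$, then (5) has a solution with these data for all $t\ge0$ in the gauge $\partial^\mu u_\mu=0$. For every $k$,*

$$|\partial u|\le C\epsilon\langle t\rangle^{-\frac{p-1}2},\qquad \|\partial(u-u^{\rm lin})\|_{H^k}\le C_k\epsilon^2,\qquad \|\partial(u-u^{\rm out})\|_{H^k}\le C_k\epsilon^2\langle t\rangle^{-\frac1{20}}. \tag{8}$$

*Here $\partial$ is the spacetime gradient, $u^{\rm lin}$ is the free wave with the same Cauchy data as $u$, and $u^{\rm out}$ consists of a free Maxwell field and $9-p$ free scalars. The constants are independent of $t$ and $h$.*

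We first estimate products and brackets at a fixed time. We then sum over derivatives and solve (5) by contraction. Below, $\lesssim$ allows constants depending only on $p,\Theta,\rho$, and $\ell$ is a sufficiently large even integer depending only on $p$.

Two classical results will be used. The Calderón–Vaillancourt theorem [9] bounds the $L^2$ operator norm of a pseudodifferential operator $b(x,D)$ by the supremum of finitely many derivatives of its symbol $b(x,\eta)$. By (3) it gives

$$\|f\circ g\|\lesssim\|\nabla^{\le\ell}f\|_\infty\|g\|, \tag{9}$$

and the same with $f$ and $g$ exchanged. Next let $\Gamma$ run over $\partial_\mu$, the rotations $\Omega_{rs}$, the boosts $L_r=t\partial_r+x_r\partial_t$ and the dilation $S=t\partial_t+x_r\partial_r$. Klainerman's inequalities [10] state that

$$|f(t,x)|\lesssim\frac{\max_{|J|\le p/2+1}\|\Gamma^Jf(t)\|}{\langle t\rangle^{(p-1)/2}\langle t-|x|\rangle^{1/2}},\qquad \langle t-|x|\rangle|\partial f|\lesssim\max_\Gamma|\Gamma f|. \tag{10}$$

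The fields $\Gamma$ commute with $\Box=-\partial_t^2+\Delta$, except that $[\Box,S]=2\Box$. Most of them are not derivations of the product. From (3),

$$x_r(f\circ g)=(x_rf)\circ g-i\kappa\Theta_{rs}f\circ\partial_sg=f\circ(x_rg)+i\kappa\Theta_{rs}\partial_sf\circ g, \tag{11}$$

and therefore

$$x_r\partial_\mu(f\circ g)=(x_r\partial_\mu f)\circ g+f\circ(x_r\partial_\mu g)+i\kappa\Theta_{rs}Q_{s\mu}(f,g). \tag{12}$$

Thus $\partial_t$ and the $Z$ are derivations of both the product and the bracket. Each remaining $\Gamma$ produces extra terms $Q_{\mu\nu}$, with one derivative on each factor.

We keep track of this by assigning a *depth* and a *weight* to each letter, additive over words.

| letter | depth | weight |
|---|---|---|
| $Z$ | 0 | 1 |
| $\partial_t$ | 1 | 1 |
| any other $\Gamma$ | 1 | 2 |

Fix an integer $d$ that is large compared with $\ell$ and $p$, and put $m=2d$ and $K=2m+1$. Let $\mathcal W$ be the set of words of depth at most $m$ and weight at most $2m$, and define

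$$|f|_k=\max_{W\in\mathcal W,\ |I|\le k}\|WZ^If(t)\|. \tag{13}$$

Commuting a $Z$ to the right increases neither depth nor weight. Hence, for $k\le d$, any word of depth at most $m$ and weight at most $2m+k$ is controlled by $|\cdot|_k$.

We will expand $W$ acting on a product into terms containing $W_1f$ and $W_2g$, whose depths add up to at most $m$ and whose weights add up to at most $2m$. In each term one factor, of our choice, is estimated pointwise, at the price of a further word of depth and weight at most $d$. The other factor is estimated in $L^2$, under a word of depth at most $m$ and weight at most $2m+j$, where $j=0$ or $1$. Apart from its decay factor, every such term is bounded by

$$M_j(f,g)=\min\big(|f|_d|g|_j,\ |f|_j|g|_d\big). \tag{14}$$

Indeed, if $W_1$ has depth at most $d$, we estimate $f$ pointwise and obtain $|f|_d|g|_j$. Otherwise $W_2$ has depth less than $d$ and weight less than $2m-d$. Estimating $g$ pointwise then gives the smaller quantity $|f|_j|g|_0$. The second bound in (14) follows by symmetry.

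Let $\Pi_\lambda$ be the projection onto frequencies $|\eta|\le\lambda\le1$. Our first estimates are, for $W\in\mathcal W$,

$$\|W(f\circ g)\|\lesssim\langle t\rangle^{-1/2}M_0(f,g),\qquad \|\Pi_\lambda W(f\circ g)\|\lesssim\lambda^{1/4}\langle t\rangle^{-1/2}M_0(f,g). \tag{15}$$

By (12), $W(f\circ g)$ is a sum of terms $f_1\circ g_1=W_1f\circ W_2g$ of the kind just described. The first bound therefore follows from (9) and (10).

For the second bound, suppose that $f_1$ is the factor estimated pointwise; the other case is symmetric. Take $\psi=\Pi_\lambda\psi$ and use $\int\psi\,(f_1\circ g_1)=\int(\psi\circ f_1)\,g_1$. Writing out the Fourier transform in (3) and integrating by parts in both variables gives

$$|\psi\circ f_1|(x)\lesssim\iint\frac{|\nabla^{\le\ell}\psi|(x-\kappa\Theta\eta)\ |\nabla^{\le\ell}f_1|(x+y)}{\langle y\rangle^\ell\langle\eta\rangle^\ell}\,dy\,d\eta .$$

By (10), it then suffices to show $\|\langle t-|x|\rangle^{-1/2}\psi\|\lesssim\lambda^{1/4}\|\psi\|$ for $\psi$ and its derivatives. On any sphere centered at the origin, radial integration gives $\int|\psi|^2\le2\|\psi\|\|\nabla\psi\|\le2\lambda\|\psi\|^2$. So the shell $|t-|x||\le\lambda^{-1/2}$ contributes at most $4\lambda^{1/2}\|\psi\|^2$ to the squared norm. Outside the shell the squared weight is at most $\lambda^{1/2}$. This proves (15).

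The central estimate is that the bracket decays almost one power of $t$ faster:

$$|\{f,g\}|_0\lesssim\langle t\rangle^{-29/20}M_1(f,g). \tag{16}$$

By (12), $\Gamma Q_{\mu\nu}(f,g)$ equals $Q_{\mu\nu}(\Gamma f,g)+Q_{\mu\nu}(f,\Gamma g)$ plus multiples of terms $Q(f,g)$. For letters of weight two there are also terms $Q(\partial_\mu f,\partial_\nu g)$ and $Q(\partial_\nu f,\partial_\mu g)$. Here $\mu\ne\nu$, so at most one time derivative is created. Iterating, we obtain

$$W\{f,g\}=\sum\{W_1f,W_2g\}+\sum\int c(\kappa)\,Q_{\mu\nu}(W_1f,W_2g)\,dv, \tag{17}$$

where the $c(\kappa)$ are polynomials and the first sum runs over the splittings of $W$ into two subwords.

A term of the second sum originates when a letter of weight two acts on the bracket itself. Since (4) has only spatial indices, that step uses up depth one and weight two, and adds at most one spatial derivative to each factor. Every other letter adds no more than its own depth and weight in total. Consequently, in the second sum the total depth is at most $m-1$, the total weight is at most $2m$, and each of $W_1,W_2$ has weight at most $2m-1$.

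We now treat the membrane. The first sum in (17) has no depth or weight to spare, and it requires the following inequality. With $\gamma=19/20$,

$$\|\{f,g\}\|\lesssim G(f)\big(\|\nabla g\|+\|\Omega g\|\big),\qquad G(f)=\max_{1\le|I|\le\ell}\ \sup_x\ \langle x\rangle^{-\gamma}|Z^If|. \tag{18}$$

By (3), $\{f,\cdot\}$ has the symbol $b=(f(y)-f(z))/ih$, where $y=x-\frac h2\Theta\eta$ and $z=x+\frac h2\Theta\eta$. We claim that

$$f(y)-f(z)=\beta_0(y,z)\,(|y|^2-|z|^2)+\beta(y,z)\cdot(y-z), \tag{19}$$

where $\beta_0$, $\beta$ and their derivatives up to any prescribed order are bounded by $CG(f)$, provided $\ell$ is large.

To prove (19) we may assume $f(0)=0$. Let $\chi$ be a radial cutoff equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The part $\chi f$ is handled by the mean value formula, with $\beta_0=0$. Expand the rest in the polar angle $\vartheta$,

$$(1-\chi)f=\sum_{n\in\mathbb Z}f_n(\langle x\rangle)E_n(x).$$

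Here $E_0=1$, while for $n\ne0$ the function $E_n$ is $e^{in\vartheta}$ cut off smoothly inside the unit disc. Integration by parts in $\vartheta$ gives

$$|f_n^{(j)}(\zeta)|\lesssim G(f)\,\zeta^\gamma\langle n\rangle^{-\ell/2}\qquad\text{for } j\le\ell/2,\ (n,j)\ne(0,0).$$

The $n$-th term contributes to $f(y)-f(z)$ the amount

$$(|y|^2-|z|^2)\,\frac{E_n(y)}{\langle y\rangle+\langle z\rangle}\int_0^1f_n'\big(\tau\langle y\rangle+(1-\tau)\langle z\rangle\big)d\tau\ +\ (y-z)\cdot f_n(\langle z\rangle)\int_0^1\nabla E_n\big(z+\tau(y-z)\big)d\tau .$$

In the first term the denominator absorbs the growth $\zeta^\gamma$, and all derivatives of $\langle y\rangle$ and $\langle z\rangle$ are bounded. The second term is absent for $n=0$. For $n\ne0$ we use $|\nabla^jE_n|\lesssim\langle n\rangle^j\langle x\rangle^{-1}$ for $j\ge1$, together with

$$\int_0^1\langle z+\tau(y-z)\rangle^{-\gamma}d\tau\lesssim\langle z\rangle^{-\gamma}.$$

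This last bound is immediate if $|y-z|\le|z|/2$. Otherwise the integral is $\lesssim\min(1,|y-z|^{-\gamma})$, because $\gamma<1$. Derivatives of both coefficients obey the same bounds with extra powers of $n$, and the sum over $n$ converges. This proves (19).

Now $y-z=-h\Theta\eta$ and $|y|^2-|z|^2=-2h\Theta_{12}\,x\wedge\eta$. The factor $h$ cancels and

$$b=2i\Theta_{12}\,\beta_0\ x\wedge\eta+i\beta\cdot\Theta\eta .$$

Regard $\beta_0$ as a symbol in $(x,\eta)$. Integration by parts in $\eta$ shows that the operator with symbol $i\beta_0\,x\wedge\eta$ is $\beta_0(x,D)\Omega$ plus the operator with symbol $(\eta_1\partial_{\eta_2}-\eta_2\partial_{\eta_1})\beta_0$. Therefore $\{f,g\}=b_0(x,D)\Omega g+b_r(x,D)\partial_rg$, where $b_0$, $b_r$ and their derivatives are bounded by $CG(f)$. The Calderón–Vaillancourt theorem gives (18).

It remains to see that $G$ decays. Where $t\le1$ or $|x|\ge t/2$, the first inequality in (10) and the weight give the factor $\langle t\rangle^{-1/2-\gamma}$. Where $t\ge1$ and $|x|\le t/2$, we use $|Zf|\lesssim\langle x\rangle|\nabla f|$ for the outermost letter. The two inequalities in (10) then give $\langle x\rangle^{1-\gamma}t^{-2}\lesssim t^{-1-\gamma}$. Hence $G(f)\lesssim\langle t\rangle^{-29/20}\max_V\|Vf\|$, where $V$ runs over words of depth and weight at most $d$. By (18) and the rule (14), the first sum in (17) satisfies (16).

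For the second sum, substitute $t\partial_r=L_r-x_r\partial_t$ and use (11):

$$\begin{aligned}tQ_{0r}(f,g)&=\partial_tf\circ L_rg-L_rf\circ\partial_tg+i\kappa\Theta_{rs}\,\partial_s(\partial_tf\circ\partial_tg),\\ tQ_{12}(f,g)&=L_1f\circ\partial_2g-L_2f\circ\partial_1g-\partial_tf\circ\Omega g-i\kappa\Theta_{12}\,\partial_r(\partial_tf\circ\partial_rg).\end{aligned} \tag{20}$$

Thus $(1+t)Q_{\mu\nu}(f,g)$ is a sum of products $V_1f\circ V_2g$, where each $V_i$ has depth at most one and weight at most two. By the count made after (17), the words $V_iW_i$ have depth at most $m$ and weight at most $2m+1$. So (9), (10) and (14) bound the second sum by $\langle t\rangle^{-3/2}M_1(f,g)$. This proves (16) for the membrane.

For the four-brane, and for $p=6,8$, no cancellation is needed. Every term of (17) is an integral of products $\partial W_1f\circ\partial W_2g$, and in the first sum these derivatives are spatial. The words again have depth at most $m$ and weight at most $2m+1$. Now (9) and (10) directly give the decay $\langle t\rangle^{-3/2}$. Hence (16) holds in all cases.

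Estimate (16) loses one $Z$, which we pay for by letting the radius of analyticity decrease to a positive limit. Put

$$\sigma(t)=\frac\rho4\big(1+(1+t)^{-1/20}\big),\qquad w_k(t)=\frac{\sigma^{k+1}(k+1)^d}{k!},$$

so that $|w_k'|$ is comparable to $(k+1)\langle t\rangle^{-21/20}w_k$. For a sequence $a=(a_k(t))$ of nonnegative functions define

$$\|a\|_*=\sum_k\Big(\sup_{t\ge0}w_ka_k+\int_0^\infty|w_k'|\,a_k\,dt\Big). \tag{21}$$

We measure fields by $\|g\|_F=\|(|g|_k)\|_*$. We measure potentials by $\|f\|_P=\|([f]_k)\|_*$, where

$$[f]_k=\max_{W\in\mathcal W,\ |I|\le k}\Big(\|\partial WZ^If\|+\langle t\rangle^{-2/5}\|WZ^If\|\Big). \tag{22}$$

The second term allows for the slow growth of the low frequencies.

The Leibniz rule for $Z^I$, combined with (14), produces the sequences

$$(a\star_jb)_k=\sum_{k_1+k_2=k}\binom k{k_1}\min\big(a_{k_1+d}\,b_{k_2+j},\ a_{k_1+j}\,b_{k_2+d}\big).$$

For $k_1\le k_2$ we have $k+1\le2(k_2+1)$ and

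$$\binom k{k_1}w_k\lesssim w_{k_1+d}\,w_{k_2}\lesssim w_{k_1+d}\,(k_2+1)\,w_{k_2+1}.$$

Use the first entry of the minimum in this range, and the second entry for $k_1>k_2$. This gives

$$\|a\star_0b\|_*+\sum_k\int_0^\infty w_k\langle t\rangle^{-21/20}(a\star_1b)_k\,dt\lesssim\|a\|_*\|b\|_*. \tag{23}$$

Commuting $\partial_\mu$ through $Z^I$ gives $|\partial f|_k\lesssim\sum_j\binom kj[f]_{k-j}$. Since $\binom kjw_k\le w_{k-j}\,\sigma^j(j+1)^d/j!$, the first of the following bounds holds. The second follows from (4), (15) and (23):

$$\|\partial f\|_F\lesssim\|f\|_P,\qquad\|\{f,g\}\|_F\lesssim\|f\|_P\|g\|_P. \tag{24}$$

Let $\mathcal X$ be the Banach space of functions with finite $P$-norm for which the derivatives in (22) are continuous in $t$ with values in $L^2$, and for which $\partial_t^jv(0)=0$ for $j\le m+1$. Suppose that either $f\in\mathcal X$, or $\partial_t^jg(0)=0$ for $j\le m$. We claim that the solution of $\Box v=\{f,g\}$ with zero Cauchy data lies in $\mathcal X$ and satisfies

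$$\|v\|_P\lesssim\|f\|_P\|g\|_F. \tag{25}$$

The vanishing of the time derivatives of $v$ follows from the equation. So $\Psi=WZ^Iv$, with $|I|\le k$, has zero Cauchy data, and $\Box\Psi$ is a combination of terms $W'Z^I\{f,g\}$ with $W'\in\mathcal W$. Write $a_k=[f]_k$ and $b_k=|g|_k$. Since $|f|_k\le\langle t\rangle^{2/5}a_k$, the energy inequality and (16) give

$$\|\partial\Psi(t)\|\lesssim\int_0^t\langle\tau\rangle^{-21/20}(a\star_1b)_k\,d\tau. \tag{26}$$

Because $w_k$ decreases, the $*$-norm of a sequence $\int_0^tn_k\,d\tau$ is at most $2\sum_k\int_0^\infty w_kn_k\,dt$. By (23), the first part of (22) therefore obeys (25).

For the second part choose $\lambda=\langle t\rangle^{-2/5}$. The high frequencies satisfy $\langle t\rangle^{-2/5}\|(1-\Pi_\lambda)\Psi\|\le\|\nabla\Psi\|$, which is already controlled. For the low frequencies we use the divergence form in (4). It gives $\Box\Psi=\partial_\mu J^\mu$, where $J^\mu$ is a combination of terms $W''P_s(Z^{I_1}f,Z^{I_2}g)$ with $W''\in\mathcal W$, and $J^0(0)=0$. Duhamel's formula, integrated by parts in time, yields $\|\Pi_\lambda\Psi(t)\|\lesssim\int_0^t\|\Pi_\lambda J\|\,d\tau$. By (15),

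$$\langle t\rangle^{-2/5}\|\Pi_\lambda\Psi(t)\|\lesssim\langle t\rangle^{-1/2}\int_0^t\langle\tau\rangle^{-1/2}(a\star_0b)_k\,d\tau. \tag{27}$$

The $*$-norm of the right side is $\lesssim\|a\star_0b\|_*$. For the supremum in (21) this follows from the monotonicity of $w_k$. For the integral it follows from Fubini's theorem and

$$\langle\tau\rangle^{-1/2}\int_\tau^\infty|w_k'(t)|\langle t\rangle^{-1/2}dt\lesssim(k+1)\,w_k(\tau)\langle\tau\rangle^{-21/20}\lesssim|w_k'(\tau)|.$$

Together with (23), this proves (25).

We can now solve (5). With $\Lambda=\partial^\mu u_\mu$, direct expansion gives

$$D^aF_{ab}=\Box u_b+\{u^a,H_{ab}\}-D_b\Lambda,\qquad H_{ab}=2\partial_au_b-\partial_bu_a+\{u_a,u_b\}. \tag{28}$$

We first solve the reduced system $\Box u=\mathcal N(u)$, where $\mathcal N_b=-\{u^a,H_{ab}\}$. We complete the data by $\partial_tu_0(0)=\partial_r\phi_r$, so that $\Lambda(0)=0$.

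Moving powers of $x$ onto $g$ by (11), and using (9), the Sobolev inequality and the Leibniz rule, we find for $\rho'<\rho''$

$$\|f\circ g\|_{(\rho')}\le C\|f\|_{(\rho'')}\|g\|_{(\rho')},\qquad\|\nabla f\|_{(\rho')}\le C\|f\|_{(\rho'')}. \tag{29}$$

The reduced system determines the derivatives $u^{(j)}=\partial_t^ju(0)$ recursively for $j\le m+1$. By (29), they are $O(\epsilon)$ in the norm (6) at any fixed radius below $\rho$.

Let $u_*$ be the Taylor polynomial $\sum_jt^ju^{(j)}/j!$, multiplied by a cutoff that equals one near $t=0$ and vanishes for $t\ge1$. Let $v_*$ solve $\Box v_*=\mathcal N(u_*)-\Box u_*$ with zero data. The source is supported in $t\le1$, and its time derivatives up to order $m-1$ vanish at $t=0$. The energy inequality, Hardy's inequality and the bound $|\sin t|\eta||/|\eta|\le t^{2/5}|\eta|^{-3/5}$ give, for $\Psi=WZ^Iv_*$,

$$\|\partial\Psi\|+\langle t\rangle^{-2/5}\|\Psi\|\lesssim\int_0^1\|\langle x\rangle\Box\Psi\|\,d\tau .$$

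For $t\le1$ the coefficients of $W$ are $O(\langle x\rangle^{2m})$. Since $K=2m+1$ and $\sigma\le\rho/2$, (29) shows that $v_*\in\mathcal X$ and $\|u_*\|_P+\|v_*\|_P\lesssim\epsilon$.

On $\mathcal X$ consider the map

$$v\mapsto v_*+\Box^{-1}\big(\mathcal N(u_*+v)-\mathcal N(u_*)\big),$$

where $\Box^{-1}$ is taken with zero data. For $u=u_*+v$ and $u'=u_*+v'$ we have

$$\mathcal N(u)-\mathcal N(u')=-\{v-v',H(u)\}-\{u',H(u)-H(u')\},$$

and both terms meet the hypothesis of (25). By (24) and (25), the map has Lipschitz constant $O(\epsilon)$ on a ball of radius $C\epsilon$. For small $\epsilon_0$ it therefore has a unique fixed point in that ball. This gives a global real solution of the reduced system with $\|u\|_P\lesssim\epsilon$.

Next we check the gauge condition. By (28), $D^aF_{ab}=-D_b\Lambda$. The Gauss law then gives $D_0\Lambda(0)=0$, and the identity $D^bD^aF_{ab}=0$ gives $D^bD_b\Lambda=0$. Put $\mathcal E=\frac12\sum_{a=0}^9\|D_a\Lambda\|^2$. Since $\{u_a,\cdot\}$ is antisymmetric on $L^2$,

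$$\frac{d\mathcal E}{dt}=\int D_i\Lambda\,\{F_{0i},\Lambda\}\,dx\lesssim\mathcal E^{1/2}\|\nabla\Lambda\|\lesssim\mathcal E.$$

Here we used (4) and (9), and in the last step the bound $\|\{u_r,\Lambda\}\|\lesssim\epsilon\|\nabla\Lambda\|$. As $\mathcal E(0)=0$, we conclude that $\Lambda=0$. So $u$ solves (5).

The first bound in (8) follows from (10). For each $k$, (16) and (24) give $|\Box u|_k\le C_k\epsilon^2\langle t\rangle^{-21/20}$, which is integrable in time. The Duhamel integral over $[0,t]$ gives the second bound. The integral over $[t,\infty)$ defines the free wave $u^{\rm out}$ and gives the third. Finally, $\partial^\mu u^{\rm out}_\mu$ is a free wave whose energy tends to zero, because $\Lambda=0$ and $\Box u\to0$. It therefore vanishes, so $u_\mu^{\rm out}$ is a Maxwell field. The theorem is proved.

We return to the large $N$ limit. Let $A^{\rm free}$ be a solution of the free Maxwell and scalar equations in the Lorenz gauge, with $A_0^{\rm free}(0)=0$. Suppose its data $(\phi,e^{\rm free})$ have finite norm (6) at radius $2\rho$. They may be arbitrarily large, and they obey $\partial_re_r^{\rm free}=0$.

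For $A=u/\sqrt h$, the Gauss law reads $\partial_re_r+\sqrt h\{\phi_i,e_i\}=0$. By (4) it is satisfied if

$$e_s=e_s^{\rm free}-\sqrt h\,P_s(\phi_i,e_i),\qquad e_i=e_i^{\rm free}\quad(i>p).$$

By (29), this linear equation is solved for large $N$ by a Neumann series, with $\|e-e^{\rm free}\|_{(\rho)}=O(\sqrt h)$. The theorem applies with $\epsilon=O(\sqrt h)$. Dividing (8) by $\sqrt h=N^{-1/p}$ gives the following result.

**Corollary.** *For all sufficiently large $N$, the M(atrix) solution with data $(\phi,e)$ exists for all $t\ge0$, scatters, and satisfies*

$$\sup_{t\ge0}\|\partial(A-A^{\rm free})(t)\|_{H^k}\le C_kN^{-1/p}. \tag{30}$$

The rate cannot be improved. Take $\phi_9=f=e^{-|x|^2}$ and all other data zero, so that the free magnetic field vanishes. For $B=\partial_1A_2-\partial_2A_1$, equation (28) gives

$$B(0)=\partial_tB(0)=0,\qquad\partial_t^2B(0)=-2\sqrt h\,\{\partial_1f,\partial_2f\}.$$

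As $h\to0$ the bracket tends to a nonzero Poisson bracket, whose value at the origin is $4\Theta_{12}$. Also $\|\partial_t^3B\|=O(\sqrt h)$ for $t\le1$, by (30) and the equation. Hence $\|B(t)\|\ge cN^{-1/p}$ at a small fixed time.

Periodic fluctuations on the compact dual torus do not disperse, and there the same scheme gives only the usual local result. Drop the words $W$, the weight in (6) and the second term of (22), use only $Z=\partial_r$, and take $\sigma=\frac\rho4(2-t/T)$ on $[0,T]$. The bound $\|f\circ g\|\le\|\hat f\|_{\ell^1}\|g\|$ replaces the decay estimates, and the contraction constant becomes $O(\epsilon T)$. Thus (30) holds on the torus with right side $C_k(1+t)N^{-1/p}$, for $t\le cN^{1/p}$.

In conclusion, the flat membrane and four-brane, as well as the six- and eight-branes, are asymptotically stable solutions of the classical M(atrix) theory. The suppression of the U(1) interaction, found in [4] at the level of the action, holds for the solutions themselves, with a sharp error that does not grow in time. The result concerns the bosonic equations, a single brane and analytic data. It does not cover stacks of branes, data of finite regularity or quantum corrections.

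We compare our argument with the closest earlier ones. Durhuus and Jonsson [6] proved global existence for noncommutative scalar wave equations with a potential, and Durhuus and Gayral [7] constructed wave operators for a noncommutative Schrödinger equation. Both work at fixed noncommutativity and without derivative couplings. Brendle, Lindblad, and Allen, Andersson and Isenberg [8] treat commutative branes with data of finite regularity. They write the brane as a graph, which makes the nonlinearity cubic. That change of variables is not available for operators, and we have had to control the quadratic terms directly.

Several of our tools are borrowed. The vector field method and null forms are due to Klainerman [10]. The use of a divergence form to bound the undifferentiated field follows Lindblad, as in [8]. Equation (12) is the twisted Leibniz rule of [11], and the points $y,z$ in (19) are the ends of the dipole of [12]. The shrinking radius of analyticity is the Cauchy–Kovalevskaya device [13], which was used globally in time by Mouhot and Villani [14]. The new ingredients are the commutator inequality (18) and the resulting estimate (16), which keep the null structure of the Poisson bracket uniformly in the noncommutativity.
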